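\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z_+}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tint}{{\textstyle\int}}

\title{\bf Short proofs of the Lenard scheme theorem\\
and of the exactness of the variational complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barakat, De Sole and Kac proved that the Lenard scheme for two compatible
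Poisson vertex algebra structures produces closed 1-forms, and that the
variational complex over a normal algebra of differential functions is exact.
We give simpler, self-contained proofs of both theorems in their original
generality. Closedness follows by writing one vector field in three ways, using
the operators $H$, $K$ and $H+K$. No Dirac structure, Schouten bracket or mixed
Jacobi identity is involved. Exactness is proved for the basic and the reduced
complex together, by one induction on the highest variable, without a homotopy
formula or a long exact sequence.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction.}

Let $\V$ be an algebra of differential functions of $u=(u_i)_{i\in I}$ (all
definitions are recalled below). A \emph{Hamiltonian equation} over $\V$ has the
form
\[
\frac{du}{dt}=H\,\frac{\delta h}{\delta u}\,,
\]
where $H$ is a Hamiltonian operator and $h\in\V$. When a second Hamiltonian
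operator $K$, compatible with $H$, is available, the \emph{Lenard scheme}
\cite{M,GD} looks for integrals of motion by solving the recursion
\begin{equation}\label{eq:lenard}
KF^{n+1}=HF^n\,,
\end{equation}
starting from two variational derivatives $F^0,F^1$. To get integrals of motion
out of a solution, one has to know that every $F^n$ is a variational derivative.

The two main theorems of Barakat, De Sole and Kac \cite{BDK} settle this point.
The first says that all the $F^n$ are closed if $K$ is non-degenerate
\cite[Theorem 2.7]{BDK}. The second says that, for normal $\V$, the basic de Rham
complex $\tO$ and the variational complex $\Omega=\tO/\partial\tO$ have no
cohomology apart from the constants \cite[Theorem 3.2]{BDK}. Together with an
orthogonality condition that makes \eqref{eq:lenard} solvable, they give an
infinite sequence of local functionals in involution \cite[Corollary 2.12]{BDK}.
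We reprove these statements as Theorem \ref{th:closed}, Theorem \ref{th:exact}
and Corollary \ref{cor:lenard}. The set $I$ may be infinite, and $\V$ need not
be a domain. The proofs start from the definitions, and references serve only to
give credit.

\medskip

Our proof of closedness rests on the following consequence of \eqref{eq:lenard}:
\begin{equation}\label{eq:three}
(H+K)F^n\;=\;H(F^{n-1}+F^n)\;=\;K(F^n+F^{n+1})\,.
\end{equation}
If $F^{n-1}$ and $F^n$ are closed, the first expression shows that this vector
field preserves $H+K$, and the second that it preserves $H$. So it preserves
$K$, and the third expression shows that $F^{n+1}$ is closed. All three steps
use the same formula for a \emph{single} Hamiltonian operator
(Lemma \ref{lem:lie}), which is a rewriting of the Jacobi identity on
generators. That formula is known; see the criteria for Hamiltonian operators in
\cite[Section 7]{KV} and, for closed forms, \cite[Lemma 3]{W}. Its use through
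\eqref{eq:three} appears to be new.

Let us compare this with the earlier proofs. In \cite{BDK} one shows that the
graphs of $H$ and $K$ are Dirac structures, deduces their compatibility from the
vanishing of the Schouten bracket $[H,K]$, and applies a theorem of Dorfman
\cite{D}. The direct proofs of Gelfand and Dorfman \cite{GD} and of Olver
\cite[Section 7.3]{O2} compute with the mixed Jacobi identity $[H,K]=0$. The
shortest argument known to us, and the closest to ours, is the cohomological one
of Krasil'shchik \cite{Kr} and Olver \cite{O1}; see \cite[Introduction]{DK} and
\cite[Section 6]{DKV}. It also shows that a vector field preserves $K$:
\[
[K,[H,h_n]]=-[H,[K,h_n]]=-[H,[H,h_{n-1}]]=0\,.
\]
This line presupposes the Lie superalgebra of variational polyvector fields,
with its Jacobi identity. As written it also needs the functionals $h_n$, whose
existence is not guaranteed when $\V$ is not normal. Moreover, Lemma
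\ref{lem:lie} is still required afterwards, to pass from $[K,KF^{n+1}]=0$ to the
closedness of $F^{n+1}$. Identity \eqref{eq:three} shows that this last
ingredient suffices by itself.

\medskip

The proof of exactness in \cite{BDK}, whose method is followed in \cite{DK}, has
four stages: a formula for local homotopy operators, the cohomology of $\tO$,
the cohomology of $\partial\tO$, and the long exact sequence. We work directly
with the equation $\delta\omega=\partial\eta$ and remove the highest variable of
$\omega$ by two subtractions. This treats $\Omega$, and the case $\eta=0$ treats
$\tO$. The gain is more modest here, since the original proof is already short.
Removing one variable at a time is a classical way to prove the Poincar\'e lemma
(see \cite[Chapter 10]{R}), and the idea of basing it on normality belongs to
\cite{BDK}. Our change is to run the induction on the quotient complex itself.

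\medskip

The paper is arranged as follows. Section \ref{sec:1} contains the definitions
and Lemma \ref{lem:lie}. Section \ref{sec:2} treats the Lenard scheme. Section
\ref{sec:3}, which uses only the definitions of Sections \ref{sec:1.1} and
\ref{sec:1.2}, treats the variational complex, including the adjunction of
antiderivatives when $\V$ is not normal. We do not discuss the individual
hierarchies studied in \cite{BDK}, nor the variant of the scheme for general
Dirac structures.

\section{Differential functions and Hamiltonian operators.}\label{sec:1}

\subsection{Algebras of differential functions and normality.}\label{sec:1.1}

Let $I=\{1,\dots,\ell\}$, where $\ell=\infty$ is allowed. The symbols
$u_i^{(n)}$, $i\in I$, $n\in\Z$, will be called \emph{variables} and denoted by
letters $x,y,z$. We write $u_i=u_i^{(0)}$, and $x'=u_i^{(n+1)}$ if
$x=u_i^{(n)}$. Variables are ordered lexicographically by $(n,i)$. This is a
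well-ordering, $x<x'$, and $x<y$ if and only if $x'<y'$.

\begin{definition}
An \emph{algebra of differential functions} is a commutative unital algebra $\V$
containing the polynomials over $\mathbb C$ in all the variables, to which the
partial derivatives $\frac{\partial}{\partial x}$ extend as commuting
derivations, each $f\in\V$ being killed by all but finitely many of them. Let
$\V_x$ be the subalgebra killed by all $\frac{\partial}{\partial y}$ with $y>x$.
The algebra $\V$ is \emph{normal} if $\frac{\partial}{\partial x}(\V_x)=\V_x$
for every $x$.
\end{definition}

The subalgebra $\C$ of \emph{constants} is the common kernel of all partial
derivatives. The total derivative $\partial=\sum_x x'\frac{\partial}{\partial x}$
satisfies
\begin{equation}\label{eq:comm}
\Big[\frac{\partial}{\partial x'},\partial\Big]=\frac{\partial}{\partial x}\,,
\qquad
\Big[\frac{\partial}{\partial u_i},\partial\Big]=0\,.
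\end{equation}
The class $\tint f$ of $f$ in $\V/\partial\V$ is called a \emph{local
functional}. We write $\V^\ell$ for the columns indexed by $I$, and
$\V^{\oplus\ell}$ for those of finite support. Orthogonality always refers to
the pairing $\tint F\cdot P=\tint\sum_iF_iP_i$ of $F\in\V^{\oplus\ell}$ with
$P\in\V^\ell$.

\subsection{Closed and exact elements.}\label{sec:1.2}

By an \emph{operator} we mean an $I\times I$ matrix $J$ whose entries
$J_{ij}=\sum_mJ_{ij;m}\partial^m$ lie in the ring $\V[\partial]$ of differential
operators. Its adjoint is given by
$(J^*)_{ij}=\sum_m(-\partial)^m\circ J_{ji;m}$. To $P\in\V^\ell$ one attaches
the \emph{evolutionary vector field} $X_P$ and the \emph{Fr\'echet derivative}
$D_P$, and to $f\in\V$ the \emph{variational derivative}
$\frac{\delta f}{\delta u}\in\V^{\oplus\ell}$:
\[
X_P=\sum_{i,n}(\partial^nP_i)\frac{\partial}{\partial u_i^{(n)}}\,,\qquad
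(D_P)_{ij}=\sum_n\frac{\partial P_i}{\partial u_j^{(n)}}\,\partial^n\,,\qquad
\frac{\delta f}{\delta u_i}=\sum_n(-\partial)^n\frac{\partial f}{\partial u_i^{(n)}}\,.
\]
By \eqref{eq:comm}, the variational derivative vanishes on $\partial\V$. Each
row of $D_P$ has finitely many non-zero entries, and so does the whole matrix
$D_F$ for $F\in\V^{\oplus\ell}$. Hence all the matrix products below make sense
also for $\ell=\infty$.

\begin{definition}
For $F\in\V^{\oplus\ell}$ put $S_F=D_F-D_F^*$. The element $F$ is \emph{closed}
if $S_F=0$, and \emph{exact} if $F=\frac{\delta f}{\delta u}$ for some $f\in\V$.
\end{definition}

\begin{proposition}\label{prop:helm}
Exact elements are closed. If $\V$ is normal, closed elements are exact.
\end{proposition}

This will be proved in Section \ref{sec:3.3}.

\subsection{The Jacobi identity as an identity of operators.}\label{sec:1.3}

An operator $J$ defines a $\lambda$-bracket on $\V$ by
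\begin{equation}\label{eq:master}
\{f_\lambda g\}=\sum_{i,j,m,n}\frac{\partial g}{\partial u_j^{(n)}}
(\lambda+\partial)^nJ_{ji}(\lambda+\partial)(-\lambda-\partial)^m
\frac{\partial f}{\partial u_i^{(m)}}\,,
\end{equation}
where $J_{ji}(\lambda)=\sum_mJ_{ji;m}\lambda^m$ and $\partial$ acts on
everything to its right. The operator is \emph{Hamiltonian} if $J^*=-J$ and
\eqref{eq:master} makes $\V$ a Poisson vertex algebra. The only axiom of such an
algebra that we use is the Jacobi identity
\begin{equation}\label{eq:jacobi}
\{f_\lambda\{g_\mu h\}\}-\{g_\mu\{f_\lambda h\}\}
=\{\{f_\lambda g\}_{\lambda+\mu}h\}\,.
\end{equation}
Setting $\lambda=0$ in \eqref{eq:master} gives $X_{J\delta f/\delta u}(g)$. The
class of this element in $\V/\partial\V$ is the bracket of local functionals
\[
\{\tint f,\tint g\}_J=\int\frac{\delta g}{\delta u}\cdot J\frac{\delta f}{\delta u}\,.
\]

For $P\in\V^\ell$ and any operator $J$, put
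\[
T_P(J)=D_PJ+JD_P^*-X_P(J)\,,
\]
where $X_P$ acts on the coefficients of $J$. Up to sign, this is the Lie
derivative of $J$ along $X_P$. What matters for us is that $T_P(J)$ is additive
in $J$.

\begin{lemma}\label{lem:lie}
If $J$ is Hamiltonian, $F\in\V^{\oplus\ell}$ and $P=JF$, then $T_P(J)=JS_FJ$.
\end{lemma}

\begin{proof}
Let $A=D_P-JD_F$. The Fr\'echet derivative obeys the Leibniz rule, and
$D_{\partial F}=\partial\circ D_F$ by \eqref{eq:comm}. So $A$ collects the terms
of $D_{JF}$ in which the coefficients of $J$ are differentiated:
\[
A_{kh}=\sum_{i,m,n}(\partial^mF_i)\,
\frac{\partial J_{ki;m}}{\partial u_h^{(n)}}\,\partial^n\,.
\]
By \eqref{eq:master}, identity \eqref{eq:jacobi} for the triple $u_i,u_j,u_k$ is
\begin{multline*}
\sum_{h,n}\frac{\partial J_{kj}(\mu)}{\partial u_h^{(n)}}(\lambda+\partial)^nJ_{hi}(\lambda)
-\sum_{h,n}\frac{\partial J_{ki}(\lambda)}{\partial u_h^{(n)}}(\mu+\partial)^nJ_{hj}(\mu)\\
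=\sum_{h,n}J_{kh}(\lambda+\mu+\partial)(-\lambda-\mu-\partial)^n
\frac{\partial J_{ji}(\lambda)}{\partial u_h^{(n)}}\,.
\end{multline*}
Replace each monomial $a\lambda^m\mu^r$, $a\in\V$, by
$a(\partial^mF_i)\partial^r\in\V[\partial]$, and sum over $i$. Under this
substitution $\lambda+\mu+\partial$ becomes composition with $\partial$ on the
left, and a product $p(\lambda)q(\mu)$ becomes $(p(\partial)F_i)\,q(\partial)$.
The three sums therefore turn into the $(k,j)$ entries of $X_P(J)$, $AJ$ and
$JA^*$. Since $A^*=D_P^*+D_F^*J$, we obtain
\[
X_P(J)=AJ+JA^*=D_PJ+JD_P^*-J(D_F-D_F^*)J\,.\qedhere
\]
\end{proof}

\section{Bi-Hamiltonian pairs and the Lenard scheme.}\label{sec:2}

\subsection{Closedness.}

\begin{definition}
Operators $H,K$ form a \emph{bi-Hamiltonian pair} if all their
$\mathbb C$-linear combinations are Hamiltonian. The operator $K$ is
\emph{non-degenerate} if, for $F\in\V^{\oplus\ell}$, the equation $KS_FK=0$
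forces $S_F=0$. An \emph{$(H,K)$-sequence} is a finite or infinite sequence
$F^0,F^1,\ldots$ in $\V^{\oplus\ell}$ whose consecutive terms satisfy
\eqref{eq:lenard}.
\end{definition}

\begin{theorem}\label{th:closed}
Let $(H,K)$ be a bi-Hamiltonian pair over an arbitrary algebra of differential
functions, with $K$ non-degenerate. If the first two terms of an
$(H,K)$-sequence are closed (in particular, if they are exact), then all its
terms are closed.
\end{theorem}

\begin{proof}
Let $F^{n-1},F^n,F^{n+1}$ be consecutive terms, the first two of them closed. By
\eqref{eq:lenard},
\[
P:=(H+K)F^n=H(F^{n-1}+F^n)=K(F^n+F^{n+1})\,.
\]
Lemma \ref{lem:lie}, applied to these three expressions, gives
\[
T_P(H+K)=0\,,\qquad T_P(H)=0\,,\qquad T_P(K)=KS_{F^{n+1}}K\,.
\]
As $T_P$ is additive, $KS_{F^{n+1}}K=0$. Hence $F^{n+1}$ is closed, and the
theorem follows by induction.
\end{proof}

\begin{example}
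For the KdV pair $H=u'+2u\partial+c\partial^3$, $K=\partial$, one has $F^0=1$,
$F^1=u$, $F^2=\frac32u^2+cu''$. The first step of the proof uses
$P=u'+3uu'+cu'''$, the sum of the translation and the KdV flow.
\end{example}

\begin{remark}
With no closedness assumption, the same three applications of Lemma
\ref{lem:lie} give
\[
KS_{F^{n+1}}K-HS_{F^n}K-KS_{F^n}H+HS_{F^{n-1}}H=0\,.
\]
This is the operator form of the three-term relation that is reached in
\cite[Sections 4.5 and 4.7]{BDK} by way of Dirac structures.
\end{remark}

\subsection{Integrals of motion in involution.}

\begin{corollary}\label{cor:lenard}
Let $(H,K)$ be a bi-Hamiltonian pair with $K$ non-degenerate. Let
$F^0,\dots,F^N$, $N\geq1$, be an $(H,K)$-sequence with
$F^0=\frac{\delta h_0}{\delta u}$, $F^1=\frac{\delta h_1}{\delta u}$ and
\begin{equation}\label{eq:orth}
\{F^0,\dots,F^N\}^\perp\subset K\V^{\oplus\ell}\,.
\end{equation}
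\begin{enumerate}
\item The sequence extends to an infinite $(H,K)$-sequence of closed elements.
\item If $\V$ is normal, there are $h_2,h_3,\ldots\in\V$ with
$F^n=\frac{\delta h_n}{\delta u}$. For all $m,n\in\Z$ one has
\[
\{\tint h_m,\tint h_n\}_H=\{\tint h_m,\tint h_n\}_K=0\,,\qquad
[X_{HF^m},X_{HF^n}]=0\,.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
This step is the usual one \cite{M}, \cite[Section 2.1]{BDK}. For any
$(H,K)$-sequence, the arrays $a_{m,n}=\tint F^m\cdot HF^n$ and
$b_{m,n}=\tint F^m\cdot KF^n$ are skew-symmetric. For $m<n$ we thus get from
\eqref{eq:lenard} that $b_{m,n}=a_{m,n-1}$ and $a_{m,n}=b_{m+1,n}$. By induction
on $n-m$, both arrays vanish.

In particular $HF^N$ is orthogonal to $F^0,\dots,F^N$, so by \eqref{eq:orth} it
equals $KF^{N+1}$ for some $F^{N+1}$. The longer sequence again satisfies
\eqref{eq:orth}, and we can continue indefinitely. Theorem \ref{th:closed}
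completes the proof of (a).

The $h_n$ exist by Proposition \ref{prop:helm}, and their brackets are
$a_{n,m}=0$ and $b_{n,m}=0$. Finally, \eqref{eq:jacobi} at $\lambda=\mu=0$ gives
$[X_{HF^m},X_{HF^n}]=X_{H\delta g/\delta u}$, where
$\tint g=\{\tint h_m,\tint h_n\}_H=0$.
\end{proof}

\section{Exactness of the variational complex.}\label{sec:3}

\subsection{The complexes $\tO$ and $\Omega$.}

The \emph{basic de Rham complex} $\tO=\bigoplus_{k\geq0}\tO^k$ is the exterior
algebra over $\V$ on symbols $\delta x$, one for each variable; we put
$\tO^{-1}=0$. It carries odd derivations $\delta,\iota_x$ and even derivations
$L_x,\partial$, with the following values on $f\in\V$ and on $\delta y$:
\[
\begin{array}{llll}
\delta f=\sum_x\frac{\partial f}{\partial x}\,\delta x\,,\quad&
\iota_xf=0\,,&
L_xf=\frac{\partial f}{\partial x}\,,\quad&
\partial f\ \text{as in }\V\,,\\[6pt]
\delta(\delta y)=0\,,&
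\iota_x(\delta y)=\frac{\partial y}{\partial x}\,,\quad&
L_x(\delta y)=0\,,\quad&
\partial(\delta y)=\delta y'\,.
\end{array}
\]
They satisfy
\begin{gather}
\delta^2=0\,,\qquad \delta\partial=\partial\delta\,,\qquad
L_x=\delta\iota_x+\iota_x\delta\,,\label{eq:cartan}\\
[\iota_{x'},\partial]=\iota_x\,,\qquad[\iota_{u_i},\partial]=0\,,\qquad
[L_{x'},\partial]=L_x\,.\label{eq:shift}
\end{gather}
Indeed, each relation is an equality of derivations, and it holds on $f$ and on
$\delta y$ by the definitions and \eqref{eq:comm}. The \emph{variational
complex} is $\Omega=\tO/\partial\tO$, with the differential induced by $\delta$.

We say that $x$ \emph{occurs} in $\omega\in\tO$ if $\iota_x\omega\neq0$ or
$L_x\omega\neq0$. Only finitely many variables occur in $\omega$, and none does
precisely when $\omega\in\C$. Let $\tO_x$ consist of the forms in which no
variable above $x$ occurs. This is the exterior algebra over $\V_x$ on the
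$\delta y$ with $y\leq x$. It is stable under $\delta$ and $\iota_x$, and
$\partial\tO_x\subset\tO_{x'}$.

\subsection{Removing the highest variable.}

\begin{lemma}\label{lem:top}
Let $\omega\in\tO^k_x$.
\begin{enumerate}
\item We have $\iota_{x'}\partial\omega=\iota_x\omega$ and
$L_{x'}\partial\omega=L_x\omega$. Hence, if $x$ is the highest variable
occurring in $\omega$, then $x'$ is the highest one occurring in
$\partial\omega$.
\item If $\V$ is normal, then $\iota_x(\omega-\delta\alpha)=0$ for some
$\alpha\in\tO^{k-1}_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:shift}, since $x'$ does not occur in $\omega$.
For (b), integrate the coefficients of $\omega$ in $x$ to write
$\omega=L_x\theta$ with $\theta\in\tO^k_x$. By \eqref{eq:cartan},
$\omega-\delta\iota_x\theta=\iota_x\delta\theta$, and this is killed by
$\iota_x$.
\end{proof}

\begin{theorem}\label{th:exact}
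If $\V$ is normal, then $H^0(\tO)=H^0(\Omega)=\C$, and $H^k(\tO)=H^k(\Omega)=0$
for all $k\geq1$.
\end{theorem}

\begin{proof}
A cocycle of $\Omega$ is represented by a form $\omega\in\tO^k$ such that
\begin{equation}\label{eq:cocycle}
\delta\omega=\partial\eta
\end{equation}
for some $\eta\in\tO^{k+1}$. A cocycle of $\tO$ is a solution with $\eta=0$.
Suppose that $\omega\notin\C$, and let $x$ be its highest variable. We remove
$x$ from $\omega$ in two steps, staying within $\tO_x$ and within the cohomology
class of $\omega$.

First we arrange that $\iota_x\partial\eta=0$. If this fails, then $x$ is the
highest variable of $\partial\eta=\delta\omega\in\tO_x$. By Lemma
\ref{lem:top}(a), $x=y'$, where $y$ is the highest variable of $\eta$. Take
$\beta\in\tO^k_y$ with $\iota_y(\eta-\delta\beta)=0$, and replace
$(\omega,\eta)$ by $(\omega-\partial\beta,\eta-\delta\beta)$. This preserves
\eqref{eq:cocycle}, and now $\iota_x\partial\eta=\iota_y\eta=0$. For $\eta=0$
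this step is void.

Next we subtract from $\omega$ a form $\delta\alpha$, $\alpha\in\tO_x^{k-1}$, so
that $\iota_x\omega=0$. This does not affect \eqref{eq:cocycle}, and so
\[
L_x\omega=\delta\iota_x\omega+\iota_x\partial\eta=0\,.
\]
Thus $x$ no longer occurs in $\omega$.

The variables are well ordered, so after finitely many repetitions
$\omega\in\C$, which for $k\geq1$ means $\omega=0$. Finally, $\C$ injects into
$\Omega^0$, because $\C\cap\partial\V=0$ by Lemma \ref{lem:top}(a).
\end{proof}

\begin{corollary}
Let $\V$ be any algebra of differential functions. A cocycle of $\tO$ or of
$\Omega$ becomes a coboundary (in degree $0$, a constant) once finitely many
antiderivatives are adjoined to $\V$.
\end{corollary}

\begin{proof}
The procedure above calls on Lemma \ref{lem:top}(b) finitely many times, and
each call integrates finitely many coefficients. It is therefore enough to
adjoin an antiderivative in $x$ of a given $f\in\V_x$. Let $Y$ be the finite set
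of variables $y<x$ occurring in $f$. On the polynomial algebra
$\V[g_m\mid m\in\Z^Y]$ put
\[
\frac{\partial g_m}{\partial x}
=\prod_{y\in Y}\Big(\frac{\partial}{\partial y}\Big)^{m_y}f\,,\qquad
\frac{\partial g_m}{\partial y}=g_{m+e_y}\ \ (y\in Y)\,,\qquad
\frac{\partial g_m}{\partial z}=0\ \ (z\notin Y\cup\{x\})\,,
\]
where the $e_y$ are the standard basis vectors. These derivations commute on the
generators, so they define an algebra of differential functions, which is a
domain if $\V$ is. No variable above $x$ occurs in $g_0$, and
$\frac{\partial g_0}{\partial x}=f$.
\end{proof}

\begin{remark}
The statement of \cite[Theorem 3.2]{BDK} also includes the homotopy formula used
in its proof. We did not need it, but it follows at once from \eqref{eq:cartan}.
For $\omega\in\tO_x$, let $h\omega\in\tO_x$ be obtained by integrating the
coefficients of $\iota_x\omega$ in $x$, so that $\iota_xh\omega=0$ and
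$L_xh\omega=\iota_x\omega$. The formula asserts that $x$ does not occur in
$\rho=h\delta\omega+\delta h\omega-\omega\in\tO_x$. By \eqref{eq:cartan} we have
$\iota_x(\delta h\omega-\omega)=0$ for every $\omega\in\tO_x$. Applied to
$\omega$ and to $\delta\omega$, this gives $\iota_x\rho=0$ and
$\iota_x\delta\rho=0$. Hence $L_x\rho=0$ as well.
\end{remark}

\subsection{Proof of Proposition \ref{prop:helm}.}\label{sec:3.3}

It remains to translate the case $k=1$ of Theorem \ref{th:exact}. We use the
standard interior Euler operators $E_i=\sum_n(-\partial)^n\iota_{u_i^{(n)}}$
(cf.\ \cite[Section 3.6]{BDK}). By \eqref{eq:shift}, the sum $E_i\partial$
telescopes to zero. On the other hand, for $\omega\in\tO^k$ integration by parts
gives
\[
k\omega=\sum_x\delta x\wedge\iota_x\omega
\equiv\sum_i\delta u_i\wedge E_i\omega\pmod{\partial\tO}\,.
\]
So a form of positive degree lies in $\partial\tO$ if and only if every $E_i$
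kills it.

For $F\in\V^{\oplus\ell}$ let $\omega_F=\sum_jF_j\,\delta u_j$. Then
$E_i\omega_F=F_i$, $E_i\delta f=\frac{\delta f}{\delta u_i}$ for $f\in\V$, and
\[
E_i\delta\omega_F
=\sum_{j,n}(-\partial)^n\Big(\frac{\partial F_j}{\partial u_i^{(n)}}\,\delta u_j\Big)-\delta F_i
=-\sum_j(S_F)_{ij}\,\delta u_j\,.
\]
Since the forms $\partial^n\delta u_j$ are linearly independent over $\V$, we
conclude that
\[
F=\frac{\delta f}{\delta u}\iff\omega_F-\delta f\in\partial\tO\,,\qquad\qquad
S_F=0\iff\delta\omega_F\in\partial\tO\,.
\]
Thus $F$ is exact (respectively, closed) if and only if $\omega_F$ defines a
coboundary (respectively, a cocycle) of $\Omega$. The first assertion of the
proposition follows from $\delta^2=0$, and the second from Theorem
\ref{th:exact}. \qed

\end{document}
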